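\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{Def}{Definition}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Conv}{\operatorname{Conv}}

\begin{document}

\title{Basic hypergeometric functions for root systems: a positivity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a $q$-analogue of R\"osler's positivity theorem in arbitrary rank.
After multiplication by Gaussians, the basic hypergeometric function of
Cherednik and Stokman has non-negative Laurent coefficients, jointly in the
geometric and the spectral variable. It is therefore the Laplace transform of
an explicit positive measure, and a positive operator intertwines lattice
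translations with the Cherednik operators. This holds for the symmetric and the
non-symmetric function and for all root systems, including the Koornwinder case.
It was previously known for the symmetric function in rank one. We show that the
measures are concentrated near the convex hull of a Weyl group orbit, with
Gaussian tails, and we derive Muirhead type inequalities for
Macdonald-Koornwinder polynomials at all positive points. In the reduced case
our condition on the parameters is also necessary, at least for generic
parameter values.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
%1.1
R\"osler \cite{R} proved that Dunkl's intertwining operator is positive for
non-negative multiplicities. Equivalently, the Dunkl kernel is the Laplace
transform of a probability measure. This measure is supported in the convex hull
of an orbit of the reflection group. McSwiggen and Sahi \cite{MS2} recently
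obtained a positive Laplace representation in the trigonometric setting, for the
Opdam-Cherednik kernel. The $q$-analogue of these kernels is the basic
hypergeometric function $\E(x,y)$, constructed by Cherednik \cite{C1} for reduced
root systems and by Stokman \cite{St1}, \cite{St2} in the Koornwinder case.
It is a meromorphic joint eigenfunction of the Cherednik operators, and it
interpolates the Macdonald-Koornwinder polynomials.

\subsection{}
%1.2
In the $q$-setting, a positive Laplace representation has so far been
established only in rank one. There the symmetrization of $\E$ is the
Askey-Wilson function. Agulnick \cite{A} showed that this function becomes the
Laplace transform of a positive measure once its poles are removed by Gaussian
factors. In this paper we solve the problem in arbitrary rank, for the
non-symmetric as well as for the symmetric function.

\subsection{}
%1.3
Our main result is theorem 5.5. Let $0<q<1$ and let the Hecke parameters lie in
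$(0,1]$. In the Koornwinder case we impose one further inequality, which does not
depend on the rank. Let $\vartheta$ and $\vartheta^d$ be the Gaussians of 4.1.
Then
\[
\vartheta(x)\vartheta^d(y)\E(x,y)=\sum_{\lambda,\mu}C_{\lambda,\mu}\,
x^\lambda y^\mu,\qquad C_{\lambda,\mu}\geq 0,
\]
and the same is true for the symmetrization $\E^+$. Each point $x$ of the positive
real torus thus determines a probability measure $\pi_x$ on a lattice. Integration
against $\pi_x$ is a positive analogue of Dunkl's intertwining operator, see
corollary 5.6.

\subsection{}
%1.4
The last three sections contain consequences and a converse. In section 6 we
obtain joint log-convexity in $x$ and $y$. We also obtain majorization
inequalities for Macdonald-Koornwinder polynomials. They involve a Gaussian
normalization and hold at every positive point, whereas the inequalities of
\cite{MS1}, \cite{MS2} concern points of a lattice. In section 7 we prove the
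counterpart of R\"osler's support theorem. In section 8 we show, for reduced data
with generic positive parameters, that positivity fails as soon as a parameter
exceeds one. We do not determine the maximal parameter domain in the Koornwinder
case.

\subsection{}
%1.5
The plan of the proof is that of Agulnick \cite{A} in rank one: expand the function
bilinearly in Macdonald-Koornwinder polynomials, and use that these polynomials
have positive coefficients. Such expansions are due to Cherednik \cite{C1} and
Stokman \cite{St1}, \cite{St2}. Positivity of the coefficients comes from the alcove
walk formula of Ram and Yip \cite{RY}, extended to the Koornwinder case by Orr and
Shimozono \cite{OS}. In \cite{A} the signs in the expansion are read off from
explicit formulas for the Askey-Wilson polynomials. We compute them for all root
systems at once, using Cherednik's intertwiners \cite{C2}. Since we need the signs
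and the sizes of all terms, also on the boundary of the parameter domain, we include
derivations of the expansion and of the alcove walk formula. The facts on double
affine Hecke algebras that we take from the literature are collected in section 2.

\subsection{}
%1.6
{\it Notations:} We fix $0<q<1$. We write $\mathbb{N}=\{1,2,\ldots\}$ and
$(z;p)_\infty=\prod_{m\geq0}(1-zp^m)$. The letter $C$ stands for a positive constant
which depends only on the root datum, the parameters and $q$. Its value may change
from line to line.

\section{The double affine Hecke algebra}

\subsection{}
%2.1
Let $R$ be a reduced irreducible root system spanning a Euclidean space $V$. We
write $\alpha_1,\ldots,\alpha_n$ for the simple roots, $R^+$ for the positive roots,
$W$ for the Weyl group and $w_0$ for its longest element. Let $\theta$ be the highest
short root (all roots are short if there is only one root length). We fix a lattice
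$\Lambda$ between the root lattice $Q$ and the weight lattice. The datum $(R,\Lambda)$
is called {\it non-reduced} if $R$ is of type $B_n$ ($n\geq1$) and $\Lambda=Q$.
This is the Koornwinder case. All other data are called {\it reduced}.

We set $q_\alpha=q^{|\alpha|^2/2}$. For $v\in V$ let $v_+$ be the dominant element of
$Wv$, let $\Conv(v)$ be the convex hull of $Wv$, and let $v^*=-w_0v$. Recall that
$v'\in\Conv(v)$ if and only if $v_+-v'_+$ is a non-negative real combination of
simple roots.

\subsection{}
%2.2
The affine roots are the functions $\alpha+m|\alpha|^2/2$ on $V$ ($\alpha\in R$,
$m\in\mathbb{Z}$). The simple ones are $a_0=-\theta+|\theta|^2/2$ and $a_i=\alpha_i$
($i\geq1$), with reflections $s_0,\ldots,s_n$. Let $W^e=W\ltimes\Lambda$, let
$t_\lambda$ be the translation by $\lambda$, and let $\Omega\subset W^e$ be the
subgroup of elements of length zero. Then $s_0=t_\theta s_\theta$ and
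$|s_0v|^2=|v|^2+2a_0(v)$.

For $\lambda\in\Lambda$ let $g_\lambda$ be the shortest element of $t_\lambda W$.
It has the following properties, see \cite[chapter 2]{M}. We have
$g_\lambda=t_\lambda\sigma$ with $\sigma\in W$ and $\sigma^{-1}\lambda$
anti-dominant, and $\ell(g_\lambda)\leq C|\lambda|$. The positive affine roots which
are made negative by $g_\lambda$ have the form $-\alpha+m|\alpha|^2/2$ with
$\alpha\in R^+$ and $m\in\mathbb{N}$. If $w\leq g_\lambda$ in the Bruhat order, then
$w(0)\in\Conv(\lambda)$.

\subsection{}
%2.3
Let $\TT=\operatorname{Hom}(\Lambda,\mathbb{C}^*)$, and let $\A$ be the algebra of
Laurent polynomials on $\TT$, with basis $x^\lambda$ ($\lambda\in\Lambda$). The
positive real torus $\TT_+$ consists of the points
$q^v:\lambda\mapsto q^{(\lambda,v)}$ ($v\in V$). The action $wq^v=q^{wv}$ of $W^e$
extends to $\TT$, and we set $(wf)(x)=f(w^{-1}x)$. For an affine root $a=\alpha+r$ we
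write $x^a=q^rx^\alpha$. The corresponding multiplication operators are denoted by
$X^\lambda$ and $X^a$.

\subsection{}
%2.4
A {\it parameter set} $\kk=(k;k_0,u_0,u)$ consists of a $W$-invariant function
$\alpha\mapsto k_\alpha>0$ on $R$ and three positive numbers. For reduced data we
require $k_0=u_0=u=k_\theta$. For $i\geq1$ we set $k_i=k_{\alpha_i}$, and we set
$u_i=u$ if $\alpha_i$ is short and $u_i=k_i$ if $\alpha_i$ is long. We define
\[
\kk^d=(k;u,u_0,k_0),\qquad \kk^\tau=(k;u_0,k_0,u),\qquad
\kk^{d\tau}=(\kk^d)^\tau=(k;u_0,u,k_0).
\]
A superscript $d$, $\tau$ or $d\tau$ on an object indicates the parameter set with
which it is formed. Let $x_0\in\TT_+$ be the point with
$x_0^{\alpha_i}=(k_iu_i)^{-1}$ for $i\geq1$. Let $y_0$ be the same point for $\kk^d$,
and define $\rho\in V$ by $y_0=q^{-\rho}$. Note that $\rho^*=\rho$.

\subsection{}
%2.5
For $0\leq i\leq n$ we define the difference-reflection operator
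\[
T_i=k_is_i+b_i(x^{a_i})(1-s_i),\qquad
b_i(z)=\frac{(k_i-k_i^{-1})+(u_i-u_i^{-1})z}{1-z^2}.
\]
Equivalently,
\[
T_i=k_i+\phi_i(x^{a_i})(s_i-1),\qquad
\phi_i(z)=k_i-b_i(z)=\frac{(1-k_iu_iz)(1+k_iu_i^{-1}z)}{k_i(1-z^2)}.
\]
These operators act on meromorphic functions on $\TT$. They preserve $\A$, and they
act continuously on holomorphic functions. For $p\in\A$ we have the cross relations
\[
T_ip(X)-(s_ip)(X)T_i=p(X)T_i-T_i(s_ip)(X)=\bigl(b_i(x^{a_i})(p-s_ip)\bigr)(X).
\]
For $i\geq1$ we have $(T_if)(x_0)=k_if(x_0)$ whenever $f$ is regular on $\TT_+$.
The {\it double affine Hecke algebra} $\HH=\HH(\kk)$ is the algebra of operators
generated by $T_0,\ldots,T_n$, $\Omega$ and the $X^\lambda$.

\subsection{}
%2.6
We use the following results, due to Cherednik \cite{C3} for reduced data and to
Noumi \cite{N} and Sahi \cite{Sa} in the Koornwinder case. See
\cite[chapters 3 and 4]{M} and \cite{H} for uniform treatments.

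{\bf (a)} The $T_i$ satisfy the braid relations and $(T_i-k_i)(T_i+k_i^{-1})=0$.
Thus $T_w$ is defined for $w\in W^e$, and we write $T_w1=k_w$. The elements
$X^\lambda T_w$ form a basis of $\HH$. There is a homomorphism
$\lambda\mapsto Y^\lambda$ with $Y^\lambda=T_{t_\lambda}$ for dominant $\lambda$.
We have $Y^\theta=T_0T_{s_\theta}$ and $Y^\lambda1=y_0^{-\lambda}$. The affine Hecke
algebra $\operatorname{span}\{T_w\}$ is generated by $T_1,\ldots,T_n$ and the
$Y^\lambda$. The $W$-invariant Laurent polynomials in $Y$ are central in it.

{\bf (b)} (Duality.) There is an anti-isomorphism $\nu:\HH\rightarrow\HH^d$ with
$\nu(T_i)=T_i$ ($i\geq1$), $\nu(X^\lambda)=Y^{-\lambda}$ and
$\nu(Y^\lambda)=X^{-\lambda}$. We use the same letter for its inverse.

{\bf (c)} For $w=t_\lambda\sigma$ ($\sigma\in W$) put
$N_w=T_{\sigma^{-1}}Y^{-\lambda}$. Then $\omega^{-1}N_w=N_{w\omega}$ for
$\omega\in\Omega$, and $T_i^\epsilon N_w=N_{ws_i}$ for a sign $\epsilon$ which
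depends only on $\sigma$ and $i$, see \cite[section 3.3]{M}.

\section{Macdonald-Koornwinder polynomials and alcove walks}

\subsection{}
%3.1
Put $U_w=\nu(T_w^d)\in\HH$ and $U_i=U_{s_i}$. Then $U_i=T_i$ for $i\geq1$, and
\[
U_0=T_{s_\theta}^{-1}X^{-\theta},\qquad
U_\omega^{-1}=X^\mu T_\sigma\quad(\omega=t_\mu\sigma\in\Omega).
\]
By 2.5 and 2.6{\bf (a)} we have $(U_wf)(x_0)=k_w^df(x_0)$ for $f\in\A$.
We say that $f$ has {\it weight} $v\in V$ if $Y^{-\lambda}f=q^{(\lambda,v)}f$ for
all $\lambda$. The constant function $1$ has weight $-\rho$.

\begin{lem}
Let $f$ have weight $v$. Then $U_\omega^{-1}f$ has weight $\omega v$. If
$z=q^{a_i(v)}\neq1$, then $(U_i-b_i^d(z))f$ has weight $s_iv$.
\end{lem}
\begin{proof}
Apply $\nu$ to the relation $\omega p(X)\omega^{-1}=(\omega p)(X)$ to get the first
statement. Applying $\nu$ to the cross relations gives
\[
p(Y^{-1})U_if=p(q^{s_iv})U_if+b_i^d(z)\bigl(p(q^v)-p(q^{s_iv})\bigr)f,
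\]
which is the second statement.
\end{proof}

\subsection{}
%3.2
For each $\lambda\in\Lambda$ fix a reduced expression
$g_\lambda=s_{i_l}\cdots s_{i_1}\omega$, and put $v_\lambda=g_\lambda(-\rho)$.
For $1\leq j\leq l$ we set
\[
z_j=q^{a_{i_j}(s_{i_{j-1}}\cdots s_{i_1}\omega(-\rho))},\qquad
(\kappa_j,\kappa_j')=(k_{i_j}^d,u_{i_j}^d).
\]
By 2.2 we have $z_j=q_\alpha^my_0^{-\alpha}$ with $\alpha\in R^+$ and
$m\in\mathbb{N}$. Here $\alpha$ has the same length as the gradient of $a_{i_j}$,
and different $j$ give different pairs $(\alpha,m)$.

We call $\kk$ {\it regular} if $y_0^\alpha\notin q_\alpha^{\mathbb{N}}$ for all
$\alpha\in R^+$. In that case we define $c_j^+=-b_{i_j}^d(z_j)$ and
$c_j^-=c_j^++\kappa_j-\kappa_j^{-1}$. Explicitly,
\[
c_j^+=\frac{(\kappa_j^{-1}-\kappa_j)+(\kappa_j'^{-1}-\kappa_j')z_j}{1-z_j^2},\qquad
c_j^-=z_j\,\frac{(\kappa_j'^{-1}-\kappa_j')+(\kappa_j^{-1}-\kappa_j)z_j}{1-z_j^2}.
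\]
The quadratic relation gives $U_{i_j}+c_j^+=U_{i_j}^{-1}+c_j^-$. We set
\[
I_\lambda=(U_{i_l}+c_l^+)\cdots(U_{i_1}+c_1^+)U_\omega^{-1}1,\qquad
n_\lambda=\prod_{j=1}^l(\kappa_j+c_j^+).
\]
By 3.1 the Laurent polynomial $I_\lambda$ has weight $v_\lambda$, and
$I_\lambda(x_0)=n_\lambda$.

\subsection{}
%3.3
The next result is the formula of \cite{RY} and \cite{OS}.

\begin{prop}
Let $\kk$ be regular and $\sigma\in W$. For $J\subseteq\{1,\ldots,l\}$ let
$t_{\mu_J}\sigma_J$ be the element of $W^e$ obtained from
$\sigma s_{i_l}\cdots s_{i_1}\omega$ by deleting the letters $s_{i_j}$ with $j\in J$.
Then
\[
T_\sigma I_\lambda=\sum_J\Bigl(\prod_{j\in J}c_j^{\epsilon_j}\Bigr)
k_{\sigma_J}x^{\mu_J},
\]
where the signs $\epsilon_j=\epsilon_j(\sigma,J)\in\{+,-\}$ do not depend on the
parameters.
\end{prop}
\begin{proof}
For $w=t_\mu\sigma'$ put $M_w=X^\mu T_{\sigma'}$. By 2.6{\bf (b)} and {\bf (c)} we
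have $M_wU_\omega^{-1}=M_{w\omega}$ and $M_wU_i^\epsilon=M_{ws_i}$. Hence
\[
M_w(U_{i_j}+c_j^+)=M_{ws_{i_j}}+c_j^\epsilon M_w.
\]
Start with $M_\sigma=T_\sigma$, multiply out from left to right, and use
$M_w1=k_{\sigma'}x^\mu$.
\end{proof}

It follows from 2.2 that all exponents of $T_\sigma I_\lambda$ lie in
$\Conv(\lambda)$. If $\sigma=1$ and $J\neq\emptyset$, then $g_{\mu_J}<g_\lambda$.
So the $I_\lambda$ form a basis of $\A$, and the coefficient of $x^\lambda$ in
$I_\lambda$ is $k_{\sigma_\emptyset}$.

\subsection{}
%3.4
We write $\kk\leq1$ if all $k_\alpha$ and $k_0,u_0,u$ lie in $(0,1]$, and we assume
this for the rest of the section. Then $\rho$ is dominant, so that $\kk$ is regular,
$0<z_j<1$ and $c_j^\pm\geq0$.

The weights $v_\lambda$ are pairwise different. Indeed,
$v_\lambda=\sigma(\lambda_--\rho)$ with $\lambda_-=\sigma^{-1}\lambda$ anti-dominant,
and the stabilizer of $\lambda_--\rho$ in $W$ fixes $\lambda_-$. This also shows that
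$v_\lambda\in W(\lambda_++\rho)$.

The polynomial $E_\lambda=I_\lambda/n_\lambda$ is therefore the unique element of $\A$
of weight $v_\lambda$ with value one at $x_0$. It is the non-symmetric
Macdonald-Koornwinder polynomial. Let
\[
C_+=\Bigl(\sum_{\sigma\in W}k_\sigma^2\Bigr)^{-1}\sum_{\sigma\in W}k_\sigma T_\sigma
\]
be the symmetrizer, which projects onto the $W$-invariant functions. Then
$P_\lambda=C_+E_\lambda$ is the symmetric Macdonald-Koornwinder polynomial of degree
$\lambda_+$, normalized by $P_\lambda(x_0)=1$. Proposition 3.3 gives the following.

\begin{cor}
Each of $E_\lambda$, $k_{w_0}^{-1}T_{w_0}E_\lambda$ and $P_\lambda$ is a convex
combination of the monomials $(x/x_0)^\mu$ with $\mu\in\Conv(\lambda)$.
\end{cor}

\subsection{}
%3.5
In section 7 we also need a lower bound for the coefficients. We get it from the
known link between positively folded walks and Hall-Littlewood polynomials,
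cf.\ \cite{Sc}.

\begin{lem}
Suppose that all parameters are smaller than one. If $\lambda$ is dominant and
$\mu\in(\lambda+Q)\cap\Conv(\lambda)$, then the coefficient of $x^\mu$ in $P_\lambda$
is at least $C^{-|\lambda|-1}$.
\end{lem}
\begin{proof}
We have $c_j^+\geq\kappa_j^{-1}-\kappa_j>0$ and $n_\lambda\leq C^l$. So it suffices to
find $\sigma$ and $J$ in proposition 3.3 with $\mu_J=\mu$ and with $\epsilon_j=+$ for
all $j\in J$. Their existence does not depend on the parameters, so we may take all
parameters equal to a small number $k>0$.

The proof of proposition 3.3 remains valid if all $z_j$ are replaced by zero. Then
$c_j^-=0$, and $I_\lambda$ is replaced by $U_{g_\lambda}^{-1}1$. Since $\lambda$ is
dominant we have $Y^\lambda=T_{g_\lambda}T_{\sigma'}$ for some $\sigma'\in W$. Hence
$U_{g_\lambda}^{-1}1$ is a positive multiple of $x^\lambda$. By
\cite[section 5.5]{M}, $C_+x^\lambda$ is a positive multiple of
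\[
\sum_{\sigma\in W}\sigma\Bigl(x^\lambda\prod_{\alpha\in R^+}
\frac{1-k^2x^{-\alpha}}{1-x^{-\alpha}}\Bigr).
\]
As $k\to0$ this sum tends to the Weyl character of highest weight $\lambda$, in which
$x^\mu$ occurs. So the required pair $(\sigma,J)$ exists.
\end{proof}

\section{The basic hypergeometric function}

\subsection{}
%4.1
In this section $\kk$ is arbitrary. The {\it Gaussian} is the $W$-invariant
holomorphic function
\[
\vartheta(x)=\sum_{\lambda\in\Lambda}q^{|\lambda|^2/2}x^\lambda,
\qquad\text{respectively}\qquad
\vartheta(x)=\prod_{\alpha\in R\ \mathrm{short}}
\bigl(-q_\theta u_0k_0^{-1}x^\alpha;q_\theta^2\bigr)_\infty,
\]
for reduced, respectively non-reduced data. It is positive on $\TT_+$. In the reduced
case we have $\vartheta/(t_\lambda\vartheta)=q^{|\lambda|^2/2}x^{-\lambda}$. In both
cases
\[
\frac{\vartheta}{s_0\vartheta}=\frac{1+u_0k_0^{-1}x^{a_0}}{1+u_0k_0^{-1}x^{-a_0}}.
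\]
Furthermore, there is a Lipschitz function $L$ on $V$ with $L(0)=0$ such that
\[
C^{-1}\leq q^{|v|^2/2+L(v)}\vartheta(q^v)\leq C,\qquad v\in V.
\]
In the reduced case this holds with $L=0$ by periodicity. In the non-reduced case it
follows from Jacobi's triple product identity, with $L$ a multiple of
$\sum_{\alpha\ \mathrm{short}}|(\alpha,v)|$.

\subsection{}
%4.2
For an operator $h$ we write $h_x$ and $h_y$ for its action in the first and in the
second variable of a function on $\TT\times\TT$.

\begin{Def}
A basic hypergeometric function is a meromorphic function $\E$ on $\TT\times\TT$ such
that
\begin{enumerate}
\item $\Psi(x,y)=\vartheta(x)\vartheta^d(y)\E(x,y)$ is holomorphic,
\item $h_x\E=\nu(h)_y\E$ for all $h\in\HH$,
\item $\E(x_0,y_0)=1$.
\end{enumerate}
We put $\E^+=(C_+)_x\E=(C_+)_y\E$ and $\Psi^+=\vartheta(x)\vartheta^d(y)\E^+$.
\end{Def}

In particular $Y_x^\lambda\E=y^{-\lambda}\E$. These are the properties which
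characterize the function of Cherednik and Stokman in \cite[section 2]{St2}. We will
construct $\E$ on our whole parameter domain, and our proofs do not use its
uniqueness.

\subsection{}
%4.3
We recall why $\E$ interpolates the polynomials, cf.\ \cite{C1}, \cite{St2}.

\begin{lem}
Let $\E$ be a basic hypergeometric function.

{\bf (i)} We have $\E(x_0,y)=\E(x,y_0)=1$.

{\bf (ii)} If $\kk^d$ is regular, then
$n_\lambda^d\,\E(q^{v_\lambda^d},y)=I_\lambda^d(y)$. If $\kk$ is regular, then
$n_\lambda\,\E(x,q^{v_\lambda})=I_\lambda(x)$.
\end{lem}
\begin{proof}
By symmetry it is enough to treat the specializations of $x$.

{\bf (i)} The function $f(y)=\E(x_0,y)$ satisfies $T_if=k_if$ ($i\geq1$) and
$Y^\lambda f=x_0^{-\lambda}f$. So the affine Hecke algebra of $\HH^d$ acts on $f$ by
the same character as on $1$. By the second formula for $T_i$ in 2.5, $f$ is
$W^e$-invariant. Moreover $\vartheta^df$ is holomorphic.

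In the reduced case $\vartheta^df$ has the same quasi-periodicity as $\vartheta^d$.
Comparing Laurent coefficients shows that $f$ is constant. In the non-reduced case $f$
is an elliptic function of each coordinate $y^\alpha$ ($\alpha\in R^+$ short), with
multiplicative period $q_\theta^2$. The large zeros of $\vartheta^d$ in this coordinate
are simple and lie in a single $q_\theta^{2\mathbb{Z}}$-orbit. So $f$ has at most one
pole modulo periods, counted with multiplicity. Hence $f$ is again constant.

{\bf (ii)} If $z=q^{a_i(v)}\neq1$, then property (2) for $h=T_i$ reads
\[
(k_i-b_i(z))\,\E(q^{s_iv},y)=\bigl(U_i^d-b_i(z)\bigr)_y\E(q^v,y).
\]
For $h=\omega^{-1}$ it reads $\E(q^{\omega v},y)=(U_\omega^d)^{-1}_y\E(q^v,y)$.
Now start at $x_0$ and follow the reduced expression of $g_\lambda$.
\end{proof}

\subsection{}
%4.4
For $h\in\HH$ we write $\widehat h=\vartheta h\vartheta^{-1}$. Then
$\widehat T_i=T_i$ for $i\geq1$, and
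\[
\widehat T_0=(T_0^\tau)^{-1}X^{-a_0},\qquad
\widehat\omega=q^{|\mu|^2/2}X^{-\mu}\omega\quad(\omega=t_\mu\sigma\in\Omega).
\]
The second formula follows from 4.1, since $\Omega$ is trivial for non-reduced data.
The first follows from 4.1 and the identities
\[
\phi_0(z)\frac{1+u_0k_0^{-1}z}{1+u_0k_0^{-1}z^{-1}}=z\phi_0^\tau(z),\qquad
zb_0(z)=b_0^\tau(z)-u_0+u_0^{-1}.
\]
Thus $h\mapsto\widehat h$ is an isomorphism from $\HH$ onto $\HH^\tau$. Likewise,
conjugation by $\vartheta^d$ maps $\HH^d$ onto $\HH^{d\tau}$. These isomorphisms turn
$\nu$ into an anti-isomorphism $\iota:\HH^\tau\rightarrow\HH^{d\tau}$. Property (2) of
definition 4.2 becomes
\[
h_x\Psi=\iota(h)_y\Psi,\qquad h\in\HH^\tau.
\]

\begin{lem}
For $w\in W^e$ we have $\iota(\widehat T_w)=U_w^{d\tau}$ and
$\iota(T_w^\tau)=T_{w^{-1}}^{d\tau}$.
\end{lem}
\begin{proof}
The operator $\nu(T_w)=U_w^d$ is a word in the $X^\lambda$ and the $T_i^{\pm1}$
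($i\geq1$). It commutes with $\vartheta^d$ and is equal to $U_w^{d\tau}$. This gives
the first formula, and also the second for $w\in W$.

The operator $T_0^\tau$ corresponds to the element
$X^{-a_0}T_0^{-1}=q_\theta^{-1}X^\theta T_{s_\theta}Y^{-\theta}$ of $\HH$. The map
$\nu$ sends it to the same expression in $\HH^d$. So $\iota(T_0^\tau)=T_0^{d\tau}$.

Finally let $\omega=t_\mu\sigma\in\Omega$ and $\omega^{-1}=t_{\mu'}\sigma^{-1}$, so that
$|\mu'|=|\mu|$. The element $\omega\in\HH^\tau$ corresponds to
$q^{-|\mu|^2/2}X^\mu\omega\in\HH$. By 3.1 and the identity
$Y^\mu=\omega T_{\sigma^{-1}}$ we have
$\nu(X^\mu\omega)=X^{\mu'}T_{\sigma^{-1}}Y^{-\mu}=X^{\mu'}\omega^{-1}$. Hence
$\iota(\omega)=\omega^{-1}$.
\end{proof}

\section{The positivity theorem}

\subsection{}
%5.1
In sections 5--7 we assume that
\[
\kk\leq1\qquad\text{and}\qquad q_\theta k_\theta u_0<k_0u.
\]
For reduced data the second condition is automatic. From here until the end of 5.5,
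the symbols $\rho$, $U_w$, $Y^\mu$, $v_\lambda$, $z_j$, $\kappa_j$, $\kappa_j'$,
$c_j=c_j^+$, $I_\lambda$ and $n_\lambda$ refer to the parameter set $\kk^{d\tau}$.
The points $x_0$ and $y_0$ keep their meaning from 2.4. They are the normalization
points of the polynomials for $\kk^\tau$ and $\kk^{d\tau}$, respectively.

The dual of $\kk^{d\tau}$ is $(k;k_0,u,u_0)$. Hence $(\kappa_j,\kappa_j')$ equals
$(k_0,u)$ if $i_j=0$, equals $(k_\theta,u_0)$ if $\alpha_{i_j}$ is short, and equals
$(k_{i_j},k_{i_j})$ if $\alpha_{i_j}$ is long. The number $q^{(\alpha_i,\rho)}$ is
$k_\theta u_0$ for short $\alpha_i$ and $k_i^2$ for long $\alpha_i$. The parameter set
$\kk^\tau$ gives the same vector $\rho$.

\begin{lem}
We have $C^{-1}\leq\kappa_j+c_j\leq C$ and $C^{-1}\leq\kappa_j^{-1}-c_j\leq C$ for all
$\lambda$ and $j$.
\end{lem}
\begin{proof}
The first statement is clear from 3.2. For the second we use
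\[
\kappa_j^{-1}-c_j=\kappa_j\,
\frac{\bigl(1-z_j/(\kappa_j\kappa_j')\bigr)\bigl(1+\kappa_j'z_j/\kappa_j\bigr)}
{1-z_j^2}.
\]
Write $z_j=q_\alpha^mq^{(\alpha,\rho)}$ as in 3.2. The support of $\alpha$ contains a
simple root $\alpha_i$ of the same length as $\alpha$, so that
$z_j\leq q_\alpha q^{(\alpha_i,\rho)}$. If $i_j\geq1$, this gives
$z_j/(\kappa_j\kappa_j')\leq q_\alpha<1$. If $i_j=0$, it gives
$z_j/(\kappa_j\kappa_j')\leq q_\theta k_\theta u_0/(k_0u)<1$.
\end{proof}

\subsection{}
%5.2
We will obtain $\Psi$ as the inverse of the following bilinear form.

\begin{lem}
There is a bilinear form $B$ on $\A$ such that $B(1,1)=1$ and
$B(hf,g)=B(f,\iota(h)g)$ for all $h\in\HH^\tau$.
\end{lem}
\begin{proof}
Let $\langle g\rangle$ be the coefficient of $I_0=1$ in the expansion of $g$ in the
basis $\{I_\lambda\}$. For $\lambda\neq0$ we have $v_\lambda\notin Wv_0$ by 3.4. So
$\operatorname{span}\{I_\lambda\,|\,\lambda\neq0\}$ is a sum of joint eigenspaces of
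the $W$-invariant Laurent polynomials in $Y$. By 2.6{\bf (a)} it is stable under the
$T_w^{d\tau}$. Hence $\langle T_w^{d\tau}g\rangle=k_w^{d\tau}\langle g\rangle$.

We set $B(h1,g)=\langle\iota(h)g\rangle$. By 2.6{\bf (a)}, the annihilator of $1$ in
$\HH^\tau$ is the left ideal generated by the elements $T_w^\tau-k_w^\tau$. Since
$k_w^\tau=k_{w^{-1}}^{d\tau}$, lemma 4.4 shows that $B$ is well defined. It has the
stated properties by construction.
\end{proof}

\subsection{}
%5.3
With the reduced expression of 3.2 we define
\[
F_\lambda=(\widehat T_{i_l}+c_l)\cdots(\widehat T_{i_1}+c_1)\widehat\omega1,\qquad
E_\lambda'=k_{w_0}^{-1}T_{w_0}E_{\lambda^*}^\tau.
\]

\begin{prop}
We have $F_\lambda=F_\lambda(x_0)E_\lambda'$. With $\mu=\omega(0)$,
\[
F_\lambda(x_0)=q^{|\mu|^2/2}x_0^{-\mu}\prod_{j:\,i_j\neq0}(\kappa_j+c_j)
\prod_{j:\,i_j=0}z_j(u^{-1}+c_jz_j)>0.
\]
\end{prop}
\begin{proof}
Put $Z^\xi=\iota^{-1}(Y^\xi)\in\HH^\tau$ for $\xi\in\Lambda$, and define $Z$-weights as
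in 3.1. The cross relations of 2.5 are symmetric under reversal of products. So the
proof of lemma 3.1 applies with $Y$, $U_i$, $U_\omega^{-1}$ replaced by $Z$,
$\widehat T_i$, $\widehat\omega$. It follows that $F_\lambda$ has $Z$-weight
$v_\lambda$.

We compute $F_\lambda(x_0)$ step by step, starting from
$\widehat\omega1=q^{|\mu|^2/2}x^{-\mu}$. A step with $i_j\geq1$ multiplies the value at
$x_0$ by $\kappa_j+c_j$. Consider a step $f_1=(\widehat T_0+c_j)f$. By 4.4 we have
$Z^\theta=T_{s_\theta}T_0^\tau$, hence
$q_\theta Z^\theta\widehat T_0=T_{s_\theta}X^\theta$. The operator $q_\theta Z^\theta$
acts on $f$ by $z_j$ and on $f_1$ by $z_j^{-1}$. Therefore
\[
z_j^{-1}f_1=T_{s_\theta}X^\theta f+c_jz_jf.
\]
By 3.1, applied to the parameter set $\kk$, we have
$k_{s_\theta}^{-1}x_0^{-\theta}=u$. So $f_1(x_0)=z_j(u^{-1}+c_jz_j)f(x_0)$. This proves
the product formula.

For dominant $\xi$ we have $Z^\xi=T^\tau_{t_{-\xi}}$ by lemma 4.4. In the identity
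$t_{-\xi}w_0=w_0t_{\xi^*}$ the lengths add on both sides. So
$T_{w_0}^{-1}Z^\xi T_{w_0}=T^\tau_{t_{\xi^*}}$. Hence $T_{w_0}^{-1}F_\lambda$ has
weight $v_\lambda^*=v_{\lambda^*}$ for the parameter set $\kk^\tau$. By 3.4 it is a
multiple of $E^\tau_{\lambda^*}$. The constant is determined by $E_\lambda'(x_0)=1$.
\end{proof}

\subsection{}
%5.4
Thus $\{F_\lambda\}$ is a basis of $\A$. Vectors of different weights are orthogonal
under $B$, so $B(F_\lambda,I_\mu)=0$ for $\lambda\neq\mu$. We define
\[
m_\lambda=F_\lambda(x_0)\prod_{j=1}^l(\kappa_j^{-1}-c_j)^{-1}.
\]

\begin{prop}
We have $B(E_\lambda',E_\lambda^{d\tau})=m_\lambda^{-1}$ and
\[
C^{-|\lambda|-1}\leq q^{-|\lambda|^2/2}m_\lambda\leq C^{|\lambda|+1}.
\]
\end{prop}
\begin{proof}
We start from $B(\widehat\omega1,U_\omega^{-1}1)=1$. Let
$f_1=(\widehat T_{i_j}+c_j)f$ and $g_1=(U_{i_j}+c_j)g$ be the $j$-th steps in the
construction of $F_\lambda$ and $I_\lambda$. The quadratic relation gives
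\[
(U_{i_j}+c_j)g_1=(\kappa_j-\kappa_j^{-1}+2c_j)g_1+(\kappa_j+c_j)(\kappa_j^{-1}-c_j)g.
\]
Since $z_j\neq1$, the weights of $f$ and $g_1$ differ, and $B(f,g_1)=0$. Hence
\[
B(f_1,g_1)=(\kappa_j+c_j)(\kappa_j^{-1}-c_j)B(f,g).
\]
So $B(F_\lambda,I_\lambda)=n_\lambda\prod_j(\kappa_j^{-1}-c_j)$, which is the first
statement.

Since $|s_0v|^2=|v|^2+2a_0(v)$ and $W$ preserves norms, we have
\[
\prod_{j:\,i_j=0}z_j=q^{(|v_\lambda|^2-|\omega(-\rho)|^2)/2}.
\]
All other factors of $m_\lambda$ lie between $C^{-1}$ and $C$ by lemma 5.1 and
proposition 5.3. The estimate follows, because $l\leq C|\lambda|$ and
$|v_\lambda-\lambda|=|\rho|$.
\end{proof}

\subsection{}
%5.5
We can now prove the main result.

\begin{thm}[Positivity]
Assume the conditions 5.1, and put $m=\sum_\lambda m_\lambda$. The series
\[
\Psi(x,y)=\frac{\vartheta(x_0)\vartheta^d(y_0)}{m}
\sum_{\lambda\in\Lambda}m_\lambda E_\lambda'(x)E_\lambda^{d\tau}(y)
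\]
converges normally on $\TT\times\TT$, and $\E=\Psi/(\vartheta(x)\vartheta^d(y))$ is a
basic hypergeometric function. All Laurent coefficients of $\Psi$ and of $\Psi^+$ on
$\TT\times\TT$ are non-negative.
\end{thm}
\begin{proof}
By corollary 3.4, on a compact set the polynomials $E_\lambda'$ and $E_\lambda^{d\tau}$
grow at most exponentially in $|\lambda|$. So normal convergence follows from
proposition 5.4. Properties (1) and (3) of definition 4.2 are then clear.

It suffices to check the identity $h_x\Psi=\iota(h)_y\Psi$ when $\iota(h)$ is one of
the generators $Y^\mu$, $U_i$, $U_\omega$ of $\HH^{d\tau}$. Let $G$ be the trivial
group, the group $\{1,s_i\}$ or the group $\Omega$, respectively. Partition $\Lambda$
into finite blocks according to the $G$-orbit of $v_\lambda$. The operator $\iota(h)$
commutes with $p(Y^{-1})$ for all $G$-invariant $p\in\A$, and $h$ commutes with
$p(Z^{-1})$. These $p$ separate the $G$-orbits. So for each block $S$, the operator $h$
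preserves the span of the $E_\lambda'$ ($\lambda\in S$), and $\iota(h)$ preserves the
span of the $E_\lambda^{d\tau}$ ($\lambda\in S$). These two finite dimensional spaces
are in duality under $B$, with dual bases $\{m_\lambda E_\lambda'\}$ and
$\{E_\lambda^{d\tau}\}$. Since $h$ and $\iota(h)$ are adjoint, the identity holds for
the partial sum over $S$. Summing over the blocks gives property (2).

Finally, $m_\lambda>0$ by proposition 5.4, and $E_\lambda'$ and $E_\lambda^{d\tau}$ have
non-negative coefficients by corollary 3.4. Applying $C_+$ in both variables gives
\[
\Psi^+(x,y)=\frac{\vartheta(x_0)\vartheta^d(y_0)}{m}
\sum_{\lambda\in\Lambda}m_\lambda P_{\lambda^*}^\tau(x)P_\lambda^{d\tau}(y),
\]
and the same argument applies to this series.
\end{proof}

\subsection{}
%5.6
For $x\in\TT_+$ we define numbers $\pi_x(\mu)$ by
\[
\frac{\vartheta^d(y)}{\vartheta^d(y_0)}\,\E(x,y)
=\sum_{\mu\in\Lambda}\pi_x(\mu)\,(y/y_0)^\mu,
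\]
and we define $\pi_x^+(\mu)$ in the same way from $\E^+$. Putting $y=y_0e^\xi$ with
$\xi\in V\otimes\mathbb{C}$ turns the right hand side into the Laplace transform
$\sum_\mu\pi_x(\mu)e^{(\mu,\xi)}$.

\begin{cor}
{\bf (i)} For each $x\in\TT_+$, both $\pi_x$ and $\pi_x^+$ are probability measures on
$\Lambda$.

{\bf (ii)} For a function $f$ on $\Lambda$ of at most exponential growth, put
$(\mathcal{V}f)(x)=\sum_\mu\pi_x(\mu)f(\mu)$. Then $\mathcal{V}$ preserves positivity,
$\mathcal{V}1=1$, and
\[
Y^\lambda\mathcal{V}f=y_0^{-\lambda}\,\mathcal{V}\bigl(f(\,\cdot-\lambda)\bigr),
\qquad\lambda\in\Lambda,
\]
where $Y^\lambda\in\HH(\kk)$.
\end{cor}
\begin{proof}
Part {\bf (i)} follows from theorem 5.5 and lemma 4.3{\bf (i)}. Since $\Psi$ is
holomorphic on $\TT\times\TT$, the series for $\vartheta\,\mathcal{V}f$ converges
normally on $\TT$. Comparing coefficients in $Y_x^\lambda\E=y^{-\lambda}\E$ gives
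$Y_x^\lambda\pi_x(\mu)=y_0^{-\lambda}\pi_x(\mu+\lambda)$. This proves {\bf (ii)}.
\end{proof}

\subsection{}
%5.7
Take the non-reduced datum of rank one with $|\theta|=1$. In the parametrization of
\cite[5.7]{NS}, the Askey-Wilson parameters are
\[
(a,b,c,d)=\bigl(k_1u,\,-k_1u^{-1},\,q^{1/2}k_0u_0,\,-q^{1/2}k_0u_0^{-1}\bigr).
\]
The second condition in 5.1 becomes $q|b|<|d|$, which is also among the hypotheses of
\cite{A}. The positivity of $\pi_x^+$ is in this case the main theorem of \cite{A}.

\section{Convexity and majorization}

\subsection{}
%6.1
A sum of exponentials with non-negative coefficients is log-convex. A $W$-invariant
convex function is monotone for majorization. McSwiggen and Sahi \cite{MS1} used these
two facts to prove inequalities for symmetric polynomials. Together with theorem 5.5
they give the following.

\begin{cor}
{\bf (i)} The functions $\Psi(q^v,q^{v'})$ and $\Psi^+(q^v,q^{v'})$ are strictly
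positive and log-convex on $V\times V$.

{\bf (ii)} If $v_1\in\Conv(v_2)$ and $v_1'\in\Conv(v_2')$, then
$\Psi^+(q^{v_1},q^{v_1'})\leq\Psi^+(q^{v_2},q^{v_2'})$.
\end{cor}

\subsection{}
%6.2
On the polynomial spectrum these inequalities characterize majorization.

\begin{prop}
Let $\lambda,\mu\in\Lambda$ be dominant. Then $\lambda\in\Conv(\mu)$ if and only if
\[
\vartheta^d(q^{\lambda+\rho})P_\lambda(x)\leq\vartheta^d(q^{\mu+\rho})P_\mu(x)
\qquad\text{for all }x\in\TT_+.
\]
For reduced data the inequality reads
$q^{-|\lambda+\rho|^2/2}P_\lambda(x)\leq q^{-|\mu+\rho|^2/2}P_\mu(x)$.
\end{prop}
\begin{proof}
By lemma 4.3{\bf (ii)} and 3.4 we have
$\Psi^+(x,q^{\lambda+\rho})=\vartheta(x)\vartheta^d(q^{\lambda+\rho})P_\lambda(x)$.
If $\lambda\in\Conv(\mu)$, then $\lambda+\rho\in\Conv(\mu+\rho)$, and corollary
6.1{\bf (ii)} gives the inequality. If $\lambda\notin\Conv(\mu)$, choose $v$ with
$(\lambda,v)>(\mu',v)$ for all $\mu'\in\Conv(\mu)$. The monomial $x^\lambda$ occurs in
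$P_\lambda$, so the inequality fails at $x=q^{-sv}$ for large $s$. The last statement
follows from the quasi-periodicity in 4.1.
\end{proof}

\section{The location of the measures}

\subsection{}
%7.1
The measures $\pi_x$ do not have bounded support. For reduced data with $k=1$, for
instance, $\pi_{q^v}(\mu)$ is proportional to $q^{|\mu-v|^2/2}$. The following theorem
takes the place of R\"osler's support theorem. Its second part shows that the convex
hull cannot be replaced by an essentially smaller set.

\begin{thm}
Let $v\in V$ and $\mu\in\Lambda$, and let $D$ be the distance from $\mu$ to $\Conv(v)$.

{\bf (i)} Both $\pi_{q^v}(\mu)$ and $\pi^+_{q^v}(\mu)$ are at most
$q^{D^2/2-C(D+1)}$.

{\bf (ii)} If all parameters are smaller than one, then
$\pi_{q^v}^+(\mu)\geq q^{D^2/2+C(|\mu|+|v|+1)}$.
\end{thm}

We prove the two parts in 7.2 and 7.3.

\subsection{}
%7.2
{\it Proof of} {\bf (i)}. The distance $|v_\lambda^d-\lambda|$ does not depend on
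$\lambda$. So there is an $r>0$ such that every ball of radius $r$ contains a point
$v_\lambda^d$. It follows that $v$ is a convex combination $\sum_jp_jv_j$ of points
$v_j=v^d_{\lambda_j}$ with $|v_j-v|\leq3r$. Otherwise these points would lie on one side
of a hyperplane through $v$, and a ball of radius $r$ on the other side would contain
none of them.

By corollary 6.1{\bf (i)} and lemma 4.3{\bf (ii)}, we have for $y\in\TT_+$
\[
\vartheta(q^v)\E(q^v,y)\leq\prod_j\bigl(\vartheta(q^{v_j})E^d_{\lambda_j}(y)\bigr)^{p_j}.
\]
Since $\sum_jp_j|v_j|^2\leq|v|^2+9r^2$, the estimate in 4.1 gives
$\prod_j\vartheta(q^{v_j})^{p_j}\leq C\vartheta(q^v)$.

Take $y=y_0q^{-\xi}$ with $\xi\in V$, and put $H(\xi)=\max_{\sigma\in W}(\sigma v,\xi)$.
Corollary 3.4 gives $E^d_{\lambda_j}(y)\leq q^{-H(\xi)-C|\xi|}$, and 4.1 gives
$\vartheta^d(y)\leq q^{-|\xi|^2/2-C(|\xi|+1)}$. Keeping one term of the series in 5.6,
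we find
\[
\pi_{q^v}(\mu)\leq q^{(\mu,\xi)-H(\xi)-|\xi|^2/2-C(|\xi|+1)}.
\]
Now let $\xi=\mu-\eta$, where $\eta$ is the point of $\Conv(v)$ nearest to $\mu$. Then
$|\xi|=D$ and $H(\xi)=(\eta,\xi)$, which gives the bound. For $\pi^+$ replace
$E^d_{\lambda_j}$ by $P^d_{\lambda_j}$. \qed

\subsection{}
%7.3
{\it Proof of} {\bf (ii)}. With $\xi=\mu-\eta$ as above, we have
\[
\mu\in\Conv(v)+\Conv(\xi)\subseteq\Conv(v_++\xi_+).
\]
Choose $\lambda\in\mu+Q$ such that $\lambda-v_+-\xi_+$ is dominant and has norm at most
$C$. A dominant vector is a non-negative combination of simple roots. So $\lambda$ is
dominant, $\mu\in\Conv(\lambda)$ and $|\lambda-v_+|\leq D+C$.

In the series for $\Psi^+$ in 5.5 we keep only the term with index $\lambda$. By lemma
3.5, the coefficient of $y^\mu$ in $P_\lambda^{d\tau}$ is at least $C^{-|\lambda|-1}$.
Since $W\lambda^*=-W\lambda$, the same lemma gives
$P_{\lambda^*}^\tau(q^v)\geq C^{-|\lambda|-1}q^{-(\lambda,v_+)}$. Using proposition 5.4
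for $m_\lambda$ and 4.1 for $\vartheta(q^v)$, we obtain
\[
\pi^+_{q^v}(\mu)\geq q^{|\lambda|^2/2-(\lambda,v_+)+|v|^2/2+C(|\lambda|+|v|+1)}.
\]
The quadratic terms add up to $|\lambda-v_+|^2/2\leq(D+C)^2/2$. Since $0\in\Conv(v)$,
we have $D\leq|\mu|$ and $|\lambda|\leq|\mu|+|v|+C$. This completes the proof. \qed

\section{Necessity of the parameter condition}

\subsection{}
%8.1
We now drop the conditions 5.1.

\begin{thm}
Let $\kk^d$ be regular, and let $\E$ be a basic hypergeometric function for $\kk$.
Suppose that for each $x\in\TT_+$ the Laurent coefficients of
$y\mapsto\vartheta^d(y)\E(x,y)$ are non-negative. Then $k_\theta k_0\leq1$, and
$k_\alpha\leq1$ for long roots $\alpha$.
\end{thm}
\begin{proof}
By lemma 4.3 and 3.3 we have $n_\lambda^d\neq0$. The Laurent polynomial
$f=I_\lambda^d/n_\lambda^d$ satisfies $f(y_0)=1$, and $\vartheta^df$ has non-negative
coefficients. Hence $|\vartheta^df|\leq\vartheta^d(y_0)$ on the translate by $y_0$ of
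the maximal compact subtorus of $\TT$. The function $\log|\vartheta^d|$ is integrable
there. So the mean of $\log|f|$ over this torus is bounded above, uniformly in
$\lambda$.

By 3.3, $\lambda$ is a vertex of the Newton polytope of $f$, with coefficient
$k_\sigma/n_\lambda^d$ for some $\sigma\in W$. By Jensen's formula, the mean of
$\log|f|$ is at least the logarithm of the absolute value of any vertex term. Therefore
\[
y_0^\lambda\leq C|n_\lambda^d|,\qquad\lambda\in\Lambda.
\]

On the other hand, $n_\lambda^d=\prod_j\phi_{i_j}(z_j)$, where the numbers
$z_j=q_\alpha^mx_0^{-\alpha}$ belong to different pairs
$(\alpha,m)\in R^+\times\mathbb{N}$. So $\sum_jz_j\leq C$. By regularity we have
$|\phi_{i_j}(z_j)|\leq k_{i_j}^{-1}(1+Cz_j)$. Hence
$|n_\lambda^d|\leq Ck_{g_\lambda}^{-1}$. Since $g_\lambda\in Wt_{\lambda_+}W$, we have
$k_{g_\lambda}^{-1}\leq Ck_{t_{\lambda_+}}^{-1}=Cy_0^{\lambda_+}$.

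It follows that $y_0^{\lambda-\lambda_+}$ is bounded on $\Lambda$. Take
$\lambda=s_i\lambda_+$ and let $(\lambda_+,\alpha_i)\to\infty$. This gives
$y_0^{\alpha_i}\geq1$, that is $k_iu_i^d\leq1$, for all $i\geq1$.
\end{proof}

\subsection{}
%8.2
For reduced data we have $k_0=k_\theta$. Theorems 5.5 and 8.1 then combine to the
following criterion.

\begin{cor}
Let the datum be reduced and let $\kk$ be regular. There is a basic hypergeometric
function $\E$ such that $y\mapsto\vartheta(y)\E(x,y)$ is the Laplace transform of a
positive measure on $\Lambda$ for every $x\in\TT_+$ if and only if $k_\alpha\leq1$ for
all $\alpha\in R$.
\end{cor}

\end{document}
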